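\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The product on periodic topological cyclic homology and the Hasse-Weil zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We ask how much structure on the periodic topological cyclic homology of a variety over a finite field is needed to recover its zeta function. We prove that the product and the cyclotomic Frobenius are enough. As an application, we determine when the geometric Frobenius belongs to a flow of ring automorphisms, and we find that it often does not.

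Let $k$ be a field with $q=p^r$ elements, let $W$ be its ring of Witt vectors, and let $K=W[1/p]$. By a variety we mean a smooth, projective, geometrically connected $k$-scheme. For a variety $X$, we write
$$T_*(X)=\TP_*(X)[1/p].$$
This is a graded algebra over $T_*(k)=K[v^{\pm1}]$, where $v$ has degree $-2$. It carries the cyclotomic Frobenius $\varphi$, whose $r$th power is a $K$-algebra automorphism.

Hesselholt~\cite[Theorem~A]{hesselholt} writes $\zeta(X,s)$ as a quotient of regularized determinants formed from a logarithm $\Theta$ of the geometric Frobenius $\Fr$. The cyclotomic structure does not by itself supply $\Fr$. One has $\Fr=q^w\varphi^r$ in weight $w$, and the weights are defined through the local geometry of $X$. Some additional datum is indeed required: there are fourfolds with equivalent cyclotomic spectra and different zeta functions (Example~\ref{example}). Our first result is that the product will do.

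\begin{bigthm}\label{main}
Let $X$ be a variety of dimension $n$, let $T_*=T_*(X)$, and let $N$ be the nilradical of $T_0$.
\begin{enumerate}
\item The integer $n$ is the largest one such that $a^n\neq0$ for some $a\in N$.
\item There exists $a\in N$ at which the ranks of all the powers $a^m$, acting on $T_0\oplus T_1$, are simultaneously maximal. For every such $a$, the subspace
$$F^{n+i}T_j=\sum_{\substack{c,d\geqslant0\\ c-d\geqslant i}} a^cT_j\cap\ker(a^{d+1})$$
is the part of $T_j$ of weight at least $(n+i+j)/2$.
\item The zeta function is given by
$$\zeta(X,s)=\prod_{i=0}^{2n}\det\bigl(\id-q^{-s}\varphi^r\mid \gr_F^iT_{-i}\bigr)^{(-1)^{i+1}}.$$
\end{enumerate}
In particular, an isomorphism of graded $K$-algebras $T_*(X)\to T_*(Y)$ preserves the weight filtrations. If it commutes with $\varphi^r$, then $\zeta(X,s)=\zeta(Y,s)$.
\end{bigthm}

Now fix an embedding $\iota\colon K\to\C$. Following Deninger~\cite{deninger}, one wishes $\Theta$ to generate a flow, and in~\cite[Theorem~A]{hesselholt} it is taken to be a derivation. We call a $\C$-linear derivation $\Theta$ of degree zero of $T_*(X)\otimes_{K,\iota}\C$ a \emph{multiplicative Frobenius flow} if
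$$q^{\Theta}=\Fr\qquad\text{and}\qquad\Theta(v)=\frac{2\pi\sqrt{-1}}{\log q}\cdot v.$$
We write $H^i(X)=H^i_{\mathrm{crys}}(X/W)[1/p]$ and $b_i=\dim_KH^i(X)$.

\begin{bigthm}\label{flow}
A variety $X$ of dimension $n$ has a multiplicative Frobenius flow if and only if $\Fr=q^D$ for a degree-preserving derivation $D$ of the algebra $H^*(X)\otimes_{K,\iota}\C$. Such a flow exists for curves, for abelian varieties, and for every variety after a finite extension of $k$. It does not exist if $n$ and $b_n$ are even and
$$\det(\Fr\mid H^n(X))=-q^{nb_n/2}.$$
\end{bigthm}

The last case includes the non-split quadric surface over every finite field. For odd $p$, it also includes asymptotically half of the smooth surfaces of any fixed even degree in $\mathbb{P}^3$ (Corollary~\ref{half}). For these varieties, no derivation as in the statement of~\cite[Theorem~A]{hesselholt} exists. The determinant formula proved there is not affected, since its proof uses the Leibniz rule only for multiplication by $v$.

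These results fall well short of the problems that motivate them. We do not construct Deninger's cohomology for schemes flat over $\Z$. Nor do we decide whether the category of perfect complexes determines $\zeta(X,s)$. That would follow from a conjecture of Orlov~\cite{orlov}, and it was proved in dimension at most three by Honigs~\cite{honigs}. A derived equivalence induces an isomorphism on $T_*$ that commutes with $\varphi$, but the isomorphism need not preserve products. So Theorem~\ref{main} does not apply to it in general.

The proofs are short. A nilpotent element of $T_0(X)$ raises the weight, and this bounds the ranks of its powers. By the hard Lefschetz theorem, an ample class attains the bounds. Conversely, any element that attains them has the weight filtration as its monodromy filtration. For Theorem~\ref{flow}, we apply this to the automorphisms $q^{t\Theta}$.

The linear algebra is of a familiar kind. The monodromy filtration is Deligne's~\cite[\S1.6]{deligne}, and the relation between maximal Jordan type and the Lefschetz property is studied for Artinian algebras by Iarrobino, Macias Marques, and McDaniel~\cite{imm}. Lefschetz operators are used to recover gradings from derived categories of hyperk\"ahler and holomorphic symplectic varieties by Taelman~\cite{taelman} and Abuaf~\cite{abuaf}. We have not found the two theorems above in the literature.

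\section{The weight filtration}

This section describes the ring $T_*(X)$. The description is known; see~\cite{tabuada} for its additive form, which is attributed there to Scholze. We include a proof because we need the product. We use two results.

First, by Bhatt, Morrow, and Scholze~\cite[Theorems~1.10, 1.12, and~8.17]{bms} and Zariski descent, the spectrum $\TP(X)$ has a natural, multiplicative, complete, and exhaustive decreasing filtration by weight. Its quotient of weight $w$ is $R\Gamma_{\mathrm{crys}}(X/W)[2w]$. The associated spectral sequence has finitely many non-zero terms in each total degree. After inverting $p$, it takes the form
\begin{equation}\label{ss}
H^*(X)[v^{\pm1}]\Rightarrow T_*(X),
\end{equation}
where $H^i(X)v^{-w}$ has weight $w$ and degree $2w-i$. The automorphism $\varphi^r$ respects the filtration. On the left-hand side of~\eqref{ss}, it acts by $\Fr$ on $H^*(X)$ and by $\varphi^r(v)=qv$; compare~\cite[\S\S4 and~7]{hesselholt}.

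Second, by Katz and Messing~\cite{km}, the polynomial
$$P_i(t)=\det(t\cdot\id-\Fr\mid H^i(X))$$
agrees with its $\ell$-adic counterpart. So it has integer coefficients and its complex roots have absolute value $q^{i/2}$. They also prove that if $h\in H^2(X)$ is an ample class, then
\begin{equation}\label{hl}
h^m\colon H^{n-m}(X)\to H^{n+m}(X)
\end{equation}
is an isomorphism for every $m\geqslant0$.

\begin{proposition}\label{splitting}
There is an isomorphism of graded $K[v^{\pm1}]$-algebras
$$H^*(X)[v^{\pm1}]\longrightarrow T_*(X)$$
that preserves the weight filtrations and commutes with $\Fr$ and $\varphi^r$.
\end{proposition}

\begin{proof}
The $k$-morphism $\Fr\colon X\to X$ acts $K[v^{\pm1}]$-linearly on~\eqref{ss}. A differential changes the total degree by one. Hence it maps a subquotient of $H^i(X)v^{-w}$ to a subquotient of $H^{i'}(X)v^{-w'}$ with $i\neq i'$. Since $P_i$ and $P_{i'}$ are coprime, the differential is zero.

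Thus the filtration quotients of $T_j(X)$ are the spaces $H^i(X)v^{-(i+j)/2}$ with $i\equiv j$ modulo $2$. Their characteristic polynomials are pairwise coprime. So $T_j(X)$ is the direct sum of the subspaces $T_j^{(i)}=\ker P_i(\Fr)$, and this decomposition splits the filtration.

The operator $\Fr$ is a ring automorphism. Over an algebraic closure of $K$, the product of generalized eigenvectors with eigenvalues $\alpha$ and $\beta$ therefore lies in the generalized eigenspace for $\alpha\beta$. Comparing absolute values gives
$$T_j^{(i)}\cdot T_{j'}^{(i')}\subset T_{j+j'}^{(i+i')}.$$
So the splitting is multiplicative. Finally, $\varphi^r$ commutes with $\Fr$ by naturality, and hence preserves each summand.
\end{proof}

We identify the two algebras and index the weight filtration by cohomological degree:
\begin{equation}\label{filtration}
F^iT_j(X)=\bigoplus_{\substack{m\geqslant i\\ m\equiv j\ (2)}}H^m(X)v^{-(m+j)/2}.
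\end{equation}
This is the part of weight at least $(i+j)/2$. In particular, there is an identification of graded algebras
\begin{equation}\label{weightzero}
\bigoplus_i\gr_F^iT_{-i}(X)=H^*(X),
\end{equation}
under which $\varphi^r$ corresponds to $\Fr$.

\section{Elements of maximal rank}

We now recover the filtration~\eqref{filtration} from the product.

\begin{lemma}\label{rank}
Let $V$ be a finite dimensional vector space with a finite decreasing filtration $F$. Let $n$ be an integer such that $\dim\gr^{n-m}V=\dim\gr^{n+m}V$ for all $m$. If $a$ is an endomorphism with $aF^i\subset F^{i+2}$ for all $i$, then
$$\rk(a^m)\leqslant\dim(V/F^{n-m+1})+\dim F^{n+m+1}$$
for all $m\geqslant0$. Equality holds for all $m\geqslant 0$ if and only if the maps
$$a^m\colon\gr^{n-m}V\to\gr^{n+m}V$$
are isomorphisms for all $m\geqslant0$.
\end{lemma}

\begin{proof}
Let $u_m\colon V/F^{n-m+1}\to V/F^{n+m+1}$ be the map induced by $a^m$. Then
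$$\rk(a^m)=\rk(u_m)+\dim(a^mV\cap F^{n+m+1}).$$
This proves the inequality. It also shows that equality holds exactly when $u_m$ is injective and $F^{n+m+1}\subset a^mV$.

If $u_m$ is injective, then so is its restriction $\gr^{n-m}V\to\gr^{n+m}V$. That restriction is then an isomorphism by the assumption on dimensions.

Conversely, suppose that all the displayed maps are isomorphisms, and consider $a^m\colon\gr^iV\to\gr^{i+2m}V$. For $i\leqslant n-m$, it is the first factor of the isomorphism $a^{n-i}\colon\gr^iV\to\gr^{2n-i}V$, so it is injective. For $i\geqslant n-m$, it is the last factor of the isomorphism
$$a^{i+2m-n}\colon\gr^{2n-i-2m}V\to\gr^{i+2m}V,$$
so it is surjective. As the filtration is finite, it follows that $u_m$ is injective and that $a^mF^{n-m+1}=F^{n+m+1}$.
\end{proof}

\begin{theorem}\label{rigidity}
Let $X$ be a variety of dimension $n$ and let $L$ be a field extension of $K$. Put $R_*=T_*(X)\otimes_KL$, and let $N$ be the nilradical of $R_0$.
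\begin{enumerate}
\item The integer $n$ is the largest one such that $a^n\neq0$ for some $a\in N$.
\item There exists $a\in N$ such that $\rk(a^m)\geqslant\rk(b^m)$ on $R_0\oplus R_1$ for all $b\in N$ and $m\geqslant0$.
\item For every such $a$ and all integers $i$ and $j$,
$$F^{n+i}R_j=\sum_{\substack{c,d\geqslant0\\ c-d\geqslant i}}a^cR_j\cap\ker(a^{d+1}).$$
\end{enumerate}
Hence, for varieties $X$ and $Y$, every isomorphism of graded $L$-algebras from $T_*(X)\otimes_KL$ to $T_*(Y)\otimes_KL$ is an isomorphism of filtered algebras.
\end{theorem}

\begin{proof}
Since $H^0(X)=K$, we have $N=F^2R_0$. So every $a\in N$ satisfies $aF^i\subset F^{i+2}$ and $a^{n+1}=0$. If $h$ is an ample class, then $a_0=hv^{-1}$ lies in $N$, and $a_0^n\neq0$ by~\eqref{hl}. This proves~(1).

Let $V=R_0\oplus R_1$. Then $\gr^iV\cong H^i(X)\otimes_KL$, so Lemma~\ref{rank} applies to $V$ and every $a\in N$. By~\eqref{hl}, the element $a_0$ attains all the bounds of the lemma. This proves~(2).

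Any $a$ as in~(2) must then attain the bounds as well. By the lemma, the maps
$$a^m\colon\gr^{n-m}R_j\to\gr^{n+m}R_j$$
are isomorphisms for $j=0,1$. They are isomorphisms for every $j$, because multiplication by $v$ is an isomorphism of filtered $R_0$-modules $R_j\to R_{j-2}$. By~\cite[Proposition~1.6.1]{deligne}, there is only one finite filtration of $R_j$ that has this property and satisfies $aF^i\subset F^{i+2}$.

It remains to check that the right-hand side of~(3) defines such a filtration. Its formation commutes with direct sums, so we may work on one Jordan block. Choose a basis $e_0,\dots,e_l$ with $ae_u=e_{u+1}$ and $ae_l=0$. The intersection $\operatorname{im}(a^c)\cap\ker(a^{d+1})$ is spanned by the $e_u$ with $u\geqslant\max(c,l-d)$. If $c-d\geqslant i$, then such $u$ satisfy $2u-l\geqslant i$. Conversely, if $2u-l\geqslant i$, then $e_u$ lies in the intersection with $c=u$ and $d=l-u$. So the right-hand side of~(3) is spanned by the $e_u$ with $2u-l\geqslant i$. This filtration has the two required properties, and~(3) follows.

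Statements (1)--(3) describe $F$ in terms of the graded $L$-algebra $R_*$ alone, which proves the last assertion.
\end{proof}

\section{The zeta function}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts~(1) and~(2) are the case $L=K$ of Theorem~\ref{rigidity}. Part~(3) follows from~\eqref{weightzero} and the formula
$$\zeta(X,s)=\prod_{i=0}^{2n}\det(\id-q^{-s}\Fr\mid H^i(X))^{(-1)^{i+1}};$$
see~\cite{km}. An isomorphism $T_*(X)\to T_*(Y)$ of graded $K$-algebras preserves $F$ by Theorem~\ref{rigidity}. By~\eqref{weightzero}, it therefore induces an isomorphism of graded algebras $H^*(X)\to H^*(Y)$. If the former commutes with $\varphi^r$, then the latter commutes with $\Fr$, and the zeta functions agree.
\end{proof}

The product cannot be omitted, even if the dimension is given. That localizing motives do not determine Hodge numbers is observed by Konovalov~\cite[Example~8.14]{konovalov}, and the following example is of the same kind.

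\begin{example}\label{example}
Let $X$ be the blow-up of $\mathbb{P}^4_k$ in four rational points, and let $Y$ be its blow-up in three pairwise disjoint rational lines. By the blow-up formula~\cite{orlovblowup}, the two categories of perfect complexes have full exceptional collections, of lengths $5+4\cdot3$ and $5+3\cdot4$. By additivity, $\THH(X)$ and $\THH(Y)$ are both equivalent to $\THH(k)^{\oplus17}$ as cyclotomic $\THH(k)$-modules. However,
$$\#X(k)=1+5q+5q^2+5q^3+q^4,\qquad\#Y(k)=1+4q+7q^2+4q^3+q^4,$$
and these numbers differ by $q(q-1)^2$.
\end{example}

\section{Frobenius flows}

In this final section, we put $R_*=T_*(X)\otimes_{K,\iota}\C$ and $A^*=H^*(X)\otimes_{K,\iota}\C$. Each $R_j$ is finite dimensional, so $q^{t\Theta}=\exp(t\Theta\log q)$ is defined for every linear map $\Theta$ of degree zero and every $t\in\C$.

\begin{proof}[Proof of Theorem~\ref{flow}]
Let $\Theta$ be a multiplicative Frobenius flow. Each $q^{t\Theta}$ is an automorphism of the graded $\C$-algebra $R_*$, and so it preserves $F$ by Theorem~\ref{rigidity}. Differentiating at $t=0$ shows that $\Theta$ preserves $F$. Hence $\Theta$ induces a degree-preserving derivation $D$ of $\bigoplus_i\gr_F^iR_{-i}=A^*$, and $q^D=\Fr$.

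Conversely, given $D$, we use Proposition~\ref{splitting} to define
$$\Theta(xv^m)=\Bigl(D(x)+\frac{2\pi\sqrt{-1}\,m}{\log q}\,x\Bigr)v^m$$
for $x\in A^*$ and $m\in\Z$. This is a multiplicative Frobenius flow.

We turn to the existence statements. Let $G$ be the algebraic group of degree-preserving automorphisms of $A^*$. Its Lie algebra consists of the degree-preserving derivations. The exponential map of a connected commutative complex algebraic group is surjective. So $D$ exists whenever $\Fr$ lies in a connected commutative algebraic subgroup of $G$.

For an abelian variety, $G=\operatorname{GL}(A^1)$. For a curve, $G=\operatorname{GSp}(A^1)$ in positive genus and $G=\mathbb{G}_m$ in genus zero. In these cases $G$ is connected, and $\Fr$ is semisimple by Weil. So $\Fr$ lies in a torus of $G$. For general $X$, some power $\Fr^e$ lies in the identity component of the Zariski closure of the group generated by $\Fr$. This gives a flow for the base change of $X$ to the extension of $k$ of degree $e$.

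Finally, let $n$ and $b_n$ be even, and suppose that $D$ exists. It acts on the line $A^{2n}$ by a scalar $\mu$ with $q^\mu=q^n$. For $x,y\in A^n$, the Leibniz rule reads
$$D(x)\cdot y+x\cdot D(y)=\mu\,x\cdot y.$$
Thus $D-\mu/2$ is skew for the non-degenerate Poincar\'e pairing on $A^n$, and so it has trace zero. Since $b_n/2$ is an integer, we obtain
$$\det(\Fr\mid A^n)=q^{\operatorname{tr}(D\mid A^n)}=(q^\mu)^{b_n/2}=q^{nb_n/2}.$$
This excludes the value $-q^{nb_n/2}$.
\end{proof}

For the non-split quadric surface, $\Fr/q$ exchanges the classes of the two rulings, which form a basis of $H^2$. The determinant of $\Fr$ is $-q^2$, so there is no multiplicative Frobenius flow. This behavior is common.

\begin{corollary}\label{half}
Let $p$ be odd and let $d\geqslant2$ be even. As $r\to\infty$, the proportion of smooth surfaces $X$ of degree $d$ in $\mathbb{P}^3$ over $\mathbb{F}_{p^r}$ with $\det(\Fr\mid H^2(X))=-q^{b_2}$ tends to $1/2$. None of these surfaces has a multiplicative Frobenius flow.
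\end{corollary}

\begin{proof}
The Betti number $b_2=d^3-4d^2+6d-2$ is even, so the second assertion follows from Theorem~\ref{flow}.

Let $U$ be the geometrically irreducible $\mathbb{F}_p$-scheme of smooth surfaces of degree $d$. Let $\pi$ be the universal family, and choose a prime $\ell\neq p$. By Poincar\'e duality, the local system $\det(R^2\pi_*\mathbb{Q}_\ell(1))$ has order at most two. It therefore defines an \'etale double cover $U'\to U$. By~\cite{km}, a point of $U(\mathbb{F}_q)$ lifts to $U'(\mathbb{F}_q)$ exactly when the corresponding surface has $\det(\Fr\mid H^2)=q^{b_2}$. Otherwise the determinant is $-q^{b_2}$.

Over $\overline{\mathbb{F}}_p$ there is a Lefschetz pencil of surfaces of degree $d$. It has a singular member, because the discriminant is a hypersurface. As $p$ is odd, the local monodromy at that member contains the reflection in a vanishing cycle of square $-2$; see~\cite[Expos\'es~XV, XVII, and~XVIII]{sga7}. A reflection has determinant $-1$, so $U'$ is geometrically irreducible. The Lang-Weil estimate~\cite{langweil} now gives $\#U'(\mathbb{F}_q)/\#U(\mathbb{F}_q)\to1$. Each point that lifts has two lifts, so the proportion of points that lift tends to $1/2$.
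\end{proof}

\end{document}
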